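\documentclass[12pt]{article}
\usepackage{geometry,mathtools,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Clusters and differential transcendence\\ for consecutive patterns of length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consecutive patterns of length four fall into seven equivalence classes. For four of them, the exponential generating function for avoiding permutations is the reciprocal of a D-finite series. Beaton, Conway, and Guttmann proved that this fails for $1423$ and conjectured that it fails for $2143$ and $2413$. We prove that none of these three generating functions satisfies any algebraic differential equation, which completes the classification in length four. For $2143$ and $2413$, we turn the cluster method into an integral equation and study its connection coefficients. For $1423$, where the question was left open by Di Vizio, Fernandes, and Mishna, we use an expansion into exponentials.
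\end{abstract}
{\small\textbf{Keywords:} consecutive pattern, cluster, D-finite series, differential transcendence, Fredholm determinant, Stokes phenomenon}

\section{Introduction}

An \textit{occurrence} of a permutation $\sigma$ as a \textit{consecutive pattern} in a permutation $\pi$ is a string of adjacent letters of $\pi$ in the same relative order as the letters of $\sigma$. If there is none, then $\pi$ \textit{avoids} $\sigma$. For example, $3516247$ contains the occurrence $1624$ of $1423$, and it avoids $2143$. All patterns in this paper are consecutive. Let $\alpha_n(\sigma)$ count the permutations of length $n$ avoiding $\sigma$, and set
\[
P_\sigma(z)\coloneqq\sum_{n\ge0}\alpha_n(\sigma)\frac{z^n}{n!}\qquad\text{and}\qquad\omega_\sigma(z)\coloneqq\frac1{P_\sigma(z)}.
\]

A series is \textit{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. It is \textit{differentially algebraic} if it and its derivatives are algebraically dependent over $\C(z)$, and \textit{differentially transcendental} otherwise. Note that $P_\sigma$ is differentially algebraic if and only if $\omega_\sigma$ is.

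Elizalde and Noy \cite{EN03} showed that the patterns of length four yield seven different series $P_\sigma$. They found linear differential equations for $\omega_\sigma$ when $\sigma$ is $1234$, $1243$, or $1342$, and later when $\sigma=1324$ \cite{EN12}. The remaining classes are those of $1423$, $2143$, and $2413$, for which Dotsenko and Khoroshkin \cite{DK} gave recurrences.

Beaton, Conway, and Guttmann \cite{BCG} proved that $\omega_{1423}$ is not D-finite, as conjectured in \cite{EN12}. They conjectured the same for the unsolved classes of lengths four and five, and reported an unsuccessful computer search for algebraic differential equations. Di Vizio, Fernandes, and Mishna \cite{DFM} then proved that the \textit{ordinary} generating function for signed $1423$-clusters is differentially transcendental. As they point out, this does not decide the nature of $P_{1423}$, because the property does not pass from ordinary to exponential generating functions.

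The goal of this paper is to settle all three classes.

\subsection{Main result}

\begin{thm}[Classification in length four]\label{t-main}
Let $\sigma$ be a pattern of length four. If
\[
\sigma\in\{1423,\,2314,\,3241,\,4132,\,2143,\,3412,\,2413,\,3142\},
\]
then $P_\sigma$ is differentially transcendental. Otherwise, $\omega_\sigma$ is D-finite.
\end{thm}

The last assertion is due to Elizalde and Noy. By reversal and complementation, it remains to treat $1423$, $2143$, and $2413$.

Our description of clusters resembles the treatment of $2134\cdots m$-clusters by Elizalde, Troyka, and Zhuang \cite{ETZ}. Reading such a cluster in order of value, they see a rigid increasing chain together with letters that are free apart from one inequality each, and they obtain differential equations by placing the free letters. We use a continuous setting, with letters taken from an interval $[0,z]$. A free letter below $x$ then has weight $x$, and a free letter above $x$ has weight $z-x$. The patterns $2143$ and $2413$ have free letters of both kinds, and the two zeros of the weight $x(z-x)$ are the source of transcendence. Volumes and integral operators were applied to consecutive patterns by Ehrenborg, Kitaev, and Perry \cite{EKP}, and integral formulas for clusters with constant overlap appear in \cite{BKS}.

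\subsection{Outline}

In Section~\ref{s-kernels}, we express $\omega_{2143}$ and $\omega_{2413}$ through an integral equation. In Section~\ref{s-decay}, we construct rapidly decaying solutions of a related homogeneous equation, state a criterion for differential transcendence, and check its hypotheses for both patterns. Section~\ref{s-growth} contains growth estimates, which we use in Section~\ref{s-proof} to prove the criterion. Section~\ref{s-1423} treats $1423$ and can be read independently. Section~\ref{s-future} lists open problems.

Throughout, $C$ and $c$ in estimates denote positive constants that may change from line to line.

\section{From clusters to integral equations}\label{s-kernels}

\subsection{Blocks}

A \textit{$\sigma$-cluster} is a permutation with marked occurrences of $\sigma$ that cover all of its letters, each overlapping the next. The Goulden--Jackson cluster method \cite{GJ}, in the form of \cite[Theorem 1.1]{EN12}, says that $1-z-\omega_\sigma(z)$ is the exponential generating function for clusters in which each mark has weight $-1$.

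Let $\sigma$ be $2143$ or $2413$, so that successive marked occurrences share one or two letters. Call a cluster a \textit{block} if they always share two. Every cluster is uniquely a sequence of blocks, with the last letter of each serving as the first letter of the next.

Consider the points of $[0,z]^{2\ell+2}$ whose coordinates are ordered like a block with $\ell$ marks. Fix the first coordinate $x$ and the last coordinate $y$. Denote the remaining volume by $U_\ell(x,y)$ if $x<y$, and by $L_\ell(x,y)$ if $x>y$. These are polynomials in $x,y,z$, and we set $V_\ell\coloneqq U_\ell-L_\ell$. We usually omit $z$ from the notation.

\begin{prop}\label{p-blocks}
Write $\delta=x-y$ and $\bar y=z-y$.
\begin{enumerate}
\item[\normalfont(a)] For $2143$, we have $L_\ell=0$ and $V_\ell=x\bar y\,\delta^{2\ell-2}/(2\ell-2)!$.
\item[\normalfont(b)] For $2413$, we have $U_\ell=(x\bar y)^\ell/\ell!^2$ and
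\[
V_\ell=\frac{\delta^\ell(x^\ell+\bar y^\ell-\delta^\ell)}{\ell!^2}
+\frac{\delta^{\ell-1}(z^{\ell+1}-x^{\ell+1}-\bar y^{\ell+1}+\delta^{\ell+1})}{(\ell-1)!\,(\ell+1)!}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
A $2143$-block is ordered like $214365\cdots$. It has one letter below $x$, one above $y$, and a chain of $2\ell-2$ letters in between. This gives (a).

A $2413$-block is a sequence $a_1b_1\cdots a_{\ell+1}b_{\ell+1}$ in which the $a_i$ decrease, the $b_i$ decrease, and $a_i<b_{i+1}$ for $i\le\ell$. Here $x=a_1$ and $y=b_{\ell+1}$. If $x<y$, then the last condition is automatic, which gives $U_\ell$.

If $x>y$, fix also $u=a_{\ell+1}<y$ and $v=b_1>x$. We must choose $\ell-1$ further $a$'s in $(u,x)$ and $\ell-1$ further $b$'s in $(y,v)$, so that above every level in $(y,x)$ there are strictly more of these $b$'s than of these $a$'s. Given a choice that fails, take the highest level in $(y,x]$ at which the two counts agree, and exchange the labels $a$ and $b$ above it. This is the path-switching argument of \cite{GV}. It is a volume-preserving bijection onto all choices of $\ell-1$ $a$'s in $(u,v)$ and $\ell-1$ $b$'s in $(y,x)$. Hence
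\[
L_\ell=\int_0^y\!\!\int_x^z\frac{\big((x-u)(v-y)\big)^{\ell-1}-\big((v-u)(x-y)\big)^{\ell-1}}{(\ell-1)!^2}\,dv\,du,
\]
and integrating gives (b).
\end{proof}

Let $V\coloneqq\sum_{\ell\ge1}(-1)^\ell V_\ell$, $L\coloneqq\sum_{\ell\ge1}(-1)^\ell L_\ell$, and $U\coloneqq V+L$. Define the operator
\begin{equation}\label{e-K}
(Kf)(y)\coloneqq\int_0^yf(x)V(x,y)\,dx+\int_0^zf(x)L(x,y)\,dx.
\end{equation}
The points of $[0,z]^n$ in a given relative order have volume $z^n/n!$, so $\int_0^zK^j1$ is the signed generating function for clusters with $j$ blocks. For small $z$, the cluster method therefore gives
\begin{equation}\label{e-omega}
1-\omega_\sigma(z)=\int_0^z\big((I-K)^{-1}1\big)(y)\,dy.
\end{equation}
For example, $\omega_{2413}=1-z+z^4/4!-2z^6/6!-9z^7/7!+5z^8/8!+\cdots$. This yields $\alpha_n(2413)=23,110,632,4237,32465$ for $4\le n\le8$, in agreement with \cite{DK}.

\subsection{Admissible kernels}

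Let
\[
w(x)\coloneqq x(z-x),\qquad W(x)\coloneqq\frac{zx^2}2-\frac{x^3}3,\qquad E\coloneqq e^{-W(z)}=e^{-z^3/6},\qquad\rho\coloneqq1+|z|.
\]
We call a pair of series $V=\sum_{\ell\ge1}(-1)^\ell V_\ell$ and $L=\sum_{\ell\ge1}(-1)^\ell L_\ell$ \textit{admissible} if:
\begin{itemize}
\item $V_\ell,L_\ell\in\C[x,y,z]$ are homogeneous of degree $2\ell$, with coefficients of modulus at most $C^\ell/\ell!^2$;
\item $(x-y)^{\ell-1}$ divides $V_\ell$, and $V(x,x)=-w(x)$;
\item $V$ and $L$ are invariant under the reflection $(x,y)\mapsto(z-y,z-x)$.
\end{itemize}
Both pairs in Proposition~\ref{p-blocks} are admissible. Through Section~\ref{s-proof}, we work with an arbitrary admissible pair and let all variables be complex. If $1+|x|+|y|+|z|\le r$, then
\begin{equation}\label{e-bounds}
|V|\le Cr^2e^{Cr|x-y|},\qquad|\partial_xV|,|\partial_yV|\le Cr^3e^{Cr|x-y|},
\end{equation}
and $V$, $L$, and their first derivatives are also bounded by $e^{Cr}$.

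\section{Decaying solutions and a criterion}\label{s-decay}

\subsection{Construction}

We construct analogues of the subdominant solutions of linear differential equations \cite{Sibuya}. Let $\zeta$ be a cube root of unity, let $R_0$ be a large constant, and put $r=r(x)\coloneqq\rho+|x|$. Let $\Omega_\zeta$ be the open set of pairs $(x,z)$ such that
\[
r(y)>R_0\quad\text{and}\quad\Re(-\zeta w(y))>r(y)^2/100\qquad\text{for all }y\in x+\zeta[0,\infty).
\]
It contains the \textit{far sector}, defined by $|\arg(x/\zeta)|<\pi/5$ and $|x|>R_0\rho$. In this section, primes denote derivatives in $x$.

\begin{lem}\label{l-chi}
There is an entire function $\chi=\chi_\zeta(x,z)$ satisfying
\begin{equation}\label{e-chi}
\chi(x)=\int_x^{\zeta\infty}V(x,y)\chi(y)\,dy
\end{equation}
with the following properties.
\begin{enumerate}
\item[\normalfont(a)] On $\Omega_\zeta$, it has no zeros, and $\kappa\coloneqq\chi'/\chi=w+\kappa_1+\dots+\kappa_4+O(r^{-3})$, where $\kappa_n\in\C[x,z,1/w]$ is homogeneous of degree $2-n$.
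\item[\normalfont(b)] In the far sector, $\log\chi=W+p(x,z)+\nu(z)\log x+O(\rho^3/|x|)$ for polynomials $p$ and $\nu$ of degree at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative of \eqref{e-chi} is the equation $\kappa=\Phi\kappa$, where
\[
(\Phi\kappa)(x)\coloneqq w(x)+\int_x^{\zeta\infty}\partial_xV(x,y)\exp\Big(\int_x^y\kappa\Big)dy.
\]
Consider holomorphic functions $\kappa$ on $\Omega_\zeta$ with $|\kappa-w|\le Mr$. We have $\int_0^sr(x+t\zeta)^2dt\ge cs(r+s)^2$. So if $R_0$ is large in terms of $M$, then \eqref{e-bounds} bounds the integrand at $y=x+s\zeta$ by $C(r+s)^3e^{-cs(r+s)^2}$, with constants independent of $M$. It follows that $|\Phi\kappa-w|\le Cr$ and that, for each fixed $a\le1$,
\begin{equation}\label{e-contract}
|\kappa-\tilde\kappa|\le\epsilon r^a\text{ on }\Omega_\zeta\quad\Longrightarrow\quad|\Phi\kappa-\Phi\tilde\kappa|\le C\epsilon r^{a-1}\text{ on }\Omega_\zeta.
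\end{equation}
Taking $M$ and then $R_0$ large makes $\Phi$ a contraction. Let $\kappa$ be its fixed point.

Suppose that $\tilde\kappa-w\in\C[x,z,1/w]$ has degree at most $1$. The function
\[
\partial_xV(x,y)\exp\Big(\int_x^y\tilde\kappa-w(x)(y-x)\Big)
\]
is $O(r^3)$ on the disk $|y-x|\le1/r$. Expand it in powers of $y-x$ and integrate against $e^{w(x)(y-x)}$. The $j$th term lies in $\C[x,z,1/w]$ and is $O(r^{1-j})$, while the range $s\ge1/(2r)$ contributes $O(e^{-cr})$ to $\Phi\tilde\kappa$. Thus $\Phi\tilde\kappa$ has a uniform asymptotic expansion in homogeneous elements of $\C[x,z,1/w]$. Starting from $\tilde\kappa=w$ and applying \eqref{e-contract} repeatedly, we obtain such an expansion for $\kappa$.

Expanding $1/w$ in powers of $z/x$ shows that $\kappa=w+p'+\nu/x+O(\rho^3/|x|^2)$ in the far sector. Define $\log\chi$ there as the antiderivative in (b). The two sides of \eqref{e-chi} have the same derivative and vanish at $\zeta\infty$, so they agree.

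Finally, split the integral in \eqref{e-chi} at a point of the far sector. This gives a Volterra equation with entire data, whose Neumann series continues $\chi$ to an entire function. Every ray $x+\zeta[0,\infty)$ enters the far sector, so $\chi'=\kappa\chi$ holds throughout $\Omega_\zeta$.
\end{proof}

When $\zeta=e^{\pm2\pi i/3}$, we write $\chi_\pm$ for $\chi_\zeta$ and $\infty_\pm$ for $\zeta\infty$. Define the closed sectors
\[
\Sigma_+\coloneqq\{0\le\arg z\le\pi/3\}\qquad\text{and}\qquad\Sigma_-\coloneqq\{-\pi/3\le\arg z\le0\}.
\]

\begin{lem}\label{l-paths}
Fix $A>0$ and let $b\in\{0,z\}$. There is a path from $b$ to $\infty_\pm$ along which
\[
\int|\chi_\pm(y)|\,e^{A|y|^{5/2}}|dy|\le e^{C\rho^3}.
\]
The bound improves to $|e^{W(b)}|\,e^{C\rho^{5/2}}$ if $b=0$ and $z\in\Sigma_+\cup\Sigma_-$, or if $b=z$ and $z\in\Sigma_\pm$.
\end{lem}

We allow a path to end in any direction within $\pi/12$ of $\infty_\pm$. By Lemma~\ref{l-chi}(b), this does not change the integrals used below.

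\begin{proof}
We treat the sign $+$. For the first bound, go straight from $b$ to $2R_0\rho\zeta$ and continue radially. Use Lemma~\ref{l-chi}(b) on the ray, and Gronwall's inequality with \eqref{e-bounds} and \eqref{e-chi} on the segment.

For the second bound, use the following paths:
\begin{itemize}
\item if $b=0$, the ray $\arg y=7\pi/12$;
\item if $b=z$ and $0\le\arg z\le\pi/6$, the segment from $z$ to $0$ followed by that ray;
\item if $b=z$ and $\pi/6\le\arg z\le\pi/3$, the ray $z+\zeta[0,\infty)$.
\end{itemize}
In each case $\Re(w(y)\,dy)\le0$, so $\Re W$ is non-increasing along the path. The function $u=e^{-W}\chi_+$ satisfies
\[
u'(x)=\int_x^{\infty_+}\partial_xV(x,y)\,e^{W(y)-W(x)}u(y)\,dy.
\]
Beyond a point $m$ at distance $O(\rho)$ along the path, we are in the far sector, where $|u|\le e^{Cr^{5/2}}$ and $\Re W(y)\le-c|y|^3$. Parametrize the rest of the path by arc length $t$, measured backwards from $m$. Then
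\[
|u(t)|\le e^{C\rho^{5/2}}+C\rho^3\int_0^t\!\!\int_0^{t_1}e^{C\rho(t_1-t_2)}|u(t_2)|\,dt_2\,dt_1.
\]
In the supremum norm with weight $\exp(-C_1\rho^{3/2}t)$, this integral operator has norm at most $1/2$ once $C_1$ is large. Hence $|u|\le e^{C\rho^{5/2}}$ on this part of the path, and the bound follows.
\end{proof}

\subsection{The criterion}

The following theorem is proved in Section~\ref{s-proof}.

\begin{thm}\label{t-crit}
Let $(V,L)$ be admissible, and suppose that
\begin{enumerate}
\item[\normalfont(i)] the residue of $\kappa_4$ at $x=0$ is $\gamma/z$ with $\gamma\ne0$, and
\item[\normalfont(ii)] $\int_0^\infty\chi_1(x,0)\,dx\ne0$.
\end{enumerate}
Then $\int_0^z(I-K)^{-1}1$ is a differentially transcendental function of $z$.
\end{thm}

By \eqref{e-omega}, the next proposition then gives Theorem~\ref{t-main} for $2143$ and $2413$.

\begin{prop}\label{p-check}
Conditions \textup{(i)} and \textup{(ii)} hold for $2143$, with $\gamma=-1$, and for $2413$, with $\gamma=2/3$.
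\end{prop}

\begin{proof}
We first compute $\gamma$, working with asymptotic expansions in the far sector. Write $-V(x,x-\delta)=\sum_nc_n(x)\delta^n/n!$, so that $c_0=w$ and $c_n$ has degree at most $n+2$. Put
\[
I_n(x)\coloneqq-\int_x^{\zeta\infty}\frac{(x-y)^n}{n!}\chi(y)\,dy,\qquad k\coloneqq\frac{\chi}{I_0},\qquad g_n\coloneqq\frac{I_n}{I_0}.
\]
Since $I_0'=\chi$ and $I_n'=I_{n-1}$, we have $\kappa=k+k'/k$ and $g_n'+kg_n=g_{n-1}$. Thus $g_n=k^{-n}(1+O(r^{-3}))$ and $g_1=1/k+w'/w^3+O(r^{-6})$. Equation~\eqref{e-chi} reads $k=\sum_nc_ng_n$, so
\begin{equation}\label{e-k}
k=w+\frac{c_1}k+\frac{c_2}{k^2}+\frac{c_3}{k^3}+\frac{c_4}{k^4}+\frac{c_1w'}{w^3}+O(r^{-3}).
\end{equation}
Let $k_n$ be the term of degree $2-n$ in $k$. Then $\kappa_4=k_4+(k_1/w)'$ has the same residue as $k_4$.

For $2143$, we have $-V=(w+x\delta)\cos\delta$, and \eqref{e-k} gives $k=w+x/w-1/w+O(r^{-3})$. Hence $\gamma=-1$.

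For $2413$, Proposition~\ref{p-blocks} gives
\begin{align*}
c_1&=-\frac{zw}2+x,&c_2&=\frac{w(2z^2-w)}{12}+\frac{zw'}2,\\
c_3&=-\frac{zw(z^2-w)}{24}+O(r^3),&c_4&=\frac{w(6z^4-9z^2w+2w^2)}{720}+O(r^4).
\end{align*}
The two terms involving $w'$ cancel in \eqref{e-k}. Solving degree by degree, we find
\begin{align*}
k_1&=-\frac z2,&k_2&=-\frac{z^2+w}{12w},\\
k_3&=-\frac{z^3+2zw}{24w^2}+\frac xw,&k_4&=-\frac{19z^4+59z^2w+8w^2}{720w^3}+\frac{xz}{w^2}.
\end{align*}
The residues of $z^4/w^3$, $z^2/w^2$, $1/w$, and $xz/w^2$ at $x=0$ are $6/z$, $2/z$, $1/z$, and $1/z$. Hence $\gamma=-240/720+1=2/3$.

For (ii), let $z=0$ and $\chi=\chi_1$. The construction in Lemma~\ref{l-chi} makes $\chi$ real on $[0,\infty)$ and positive for large $x$.

For $2413$, let $j(t)\coloneqq\sum_n(-t)^n/(n!(n+1)!)=J_1(2\sqrt t)/\sqrt t$, where $J_1$ is the Bessel function. For $t\ge0$, we have $j(-t)\ge1$ and $|j(t)|\le1$. Proposition~\ref{p-blocks} gives $V(0,d)=0$ and
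\[
\frac{\partial}{\partial x}\big[V(x,x+d)\big]=(x+d)\,j(-xd)+x\,j\big((x+d)d\big)\ge0\qquad(x,d\ge0).
\]
So $V(x,y)\ge0$ for $0\le x\le y$. The Neumann series for \eqref{e-chi} then shows that $\chi\ge0$ on $[0,\infty)$, which proves (ii).

For $2143$, we have $V=xy\cos(y-x)$. Let $v(x)\coloneqq\int_x^\infty y\sin(y-x)\chi(y)\,dy$. Then $\chi=-xv'$ and $v''+x^2v'+v=0$. Thus $Y=e^{x^3/6}v$ is a nonzero solution of
\[
Y''=(x^4/4+x-1)Y
\]
that tends to $0$ at $+\infty$. On $[1,\infty)$, the function $Y^2$ is convex, hence non-increasing and without zeros. On $[0,1]$, the coefficient is at least $-1$, so Sturm comparison gives $Y(x)/Y(1)\ge\cos(1-x)>0$. Therefore $v$ has constant sign, and $\int_0^\infty\chi=\int_0^\infty v\ne0$.
\end{proof}

\section{Growth in two sectors}\label{s-growth}

\subsection{Two differential fields}

Let $\cO_\pm$ be the ring of entire functions of $z$ that, for some $C$, are bounded by $e^{C\rho^3}$ on $\C$ and by $e^{C\rho^{5/2}}$ on $\Sigma_\pm$. Let $\K_\pm$ be its field of fractions inside the field $\M$ of meromorphic functions on $\C$, and let $\K\coloneqq\K_+\cap\K_-$. Note that $\C(z)\subseteq\K$.

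\begin{lem}\label{l-fields}
The fields $\K_\pm$ are closed under differentiation, and $E$ is transcendental over each of them.
\end{lem}

\begin{proof}
Let $g\in\cO_\pm$ and let $z\in\Sigma_\pm$ be large. The disk of radius $|z|/2$ about $z$ has a diameter in $\Sigma_\pm$. In either half-disk, the semicircle has harmonic measure $O(1/\rho)$ at points within distance $1$ of $z$. By the two-constants theorem, $\log|g|\le C\rho^{5/2}$ at those points. Cauchy's estimate gives $g'\in\cO_\pm$.

If $E$ were algebraic over $\K_\pm$, then $g_0+g_1E+\dots+g_nE^n=0$ for some $g_i\in\cO_\pm$ with $g_0\ne0$. Then $|g_0(z)|\le e^{-cz^3}$ as $z\to+\infty$. In the variable $Z=z^3$, the function $g_0\exp(-C(1\mp iZ)^{5/6})$ is bounded on a closed half-plane and decays exponentially along half of its boundary. Its logarithmic integral diverges, so it vanishes identically, a contradiction.
\end{proof}

\subsection{A Fredholm determinant}

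Parametrize the segment from $0$ to $z$ by $[0,1]$, so that $K$ acts on $L^2[0,1]$ and depends holomorphically on $z$. We use standard facts about determinants and singular values $s_N$ from \cite{Simon}, together with the inequality \cite{SS}
\begin{equation}\label{e-SS}
|\det(I+A_1+A_2+A_3)|\le\prod_{i=1}^3\prod_{N\ge1}\big(1+s_N(A_i)\big)
\end{equation}
for trace class operators. Let
\[
(K_0f)(y)\coloneqq-\int_0^ywf,\qquad R\coloneqq K-K_0,\qquad A\coloneqq(I-K_0)^{-1}R.
\]

\begin{lem}\label{l-det}
The operator $A$ is of trace class, and $D(z)\coloneqq\det(I-A)$ is entire with $D(0)=1$. For $1\le i,j\le n\le2$, let $a_j$ be vectors, $b_i$ linear functionals, and $c_{ij}$ scalars, all of norm at most $M$, where $M\ge1$. Then
\[
\big|D\cdot\det\big(c_{ij}+b_i((I-K)^{-1}a_j)\big)\big|\le M^Ce^{C\rho^{5/2}}\max(1,|E|).
\]
The product on the left is entire if the data are entire in $z$. If $L=-V$, then $D=E$.
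\end{lem}

\begin{proof}
The function $\Re W$ is monotone on the segment. Let $b$ be an endpoint where it is least, and let $(Gg)(y)\coloneqq\int_b^ye^{W(x)-W(y)}g(x)\,dx$. The kernel of $G$ has modulus at most $1$. Cut the segment into $N$ equal pieces. On each piece, $Gg$ is a multiple of $e^{-W}$ plus an integral within that piece. Hence $s_{N+1}(G)\le\rho/N$.

Since $V(y,y)=-w(y)$, the derivative of $Rf$ is
\[
(R_1f)(y)\coloneqq\int_0^yf(x)\,\partial_yV(x,y)\,dx+\int_0^zf(x)\,\partial_yL(x,y)\,dx.
\]
Solving a first-order linear equation gives
\begin{equation}\label{e-split}
\begin{aligned}
(I-K_0)^{-1}a&=a-G(wa)-e^{-W}\int_0^be^Wwa,\\
Af&=GR_1f+e^{-W}\Big((Rf)(0)+\int_0^be^WR_1f\Big).
\end{aligned}
\end{equation}
In each line, the last term is an operator of rank at most one and norm at most $e^{C\rho}\max(1,|E|)$.

Next we estimate $s_N(R_1)$. Let $J$ be integration from $0$, and let $\Pi_N$ be the orthogonal projection onto polynomials of degree less than $N$. Then
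\[
\|J^k\|\le\rho^k/k!\qquad\text{and}\qquad\|(I-\Pi_N)J^k\|\le(C\rho/N)^k.
\]
For $k>N$, the second bound follows from the first. For $k\le N$, it follows from the identity $\int_{-1}^1(1-t^2)^k|g^{(k)}|^2=\sum_{n\ge k}\frac{(n+k)!}{(n-k)!}|\hat g_n|^2$ for the coefficients of $g$ in the orthonormal Legendre basis.

For $\ell\ge2$, write $\partial_yV_\ell=\sum_{n=\ell-2}^{2\ell-1}v_n(x)(y-x)^n$, where $|v_n|\le C^\ell\rho^{2\ell-1-n}/\ell!^2$. The corresponding operator is $\sum_nn!\,J^{\ell-1}J^{n+2-\ell}v_n$. After applying $I-\Pi_N$, its norm is at most
\[
C^\ell\rho^{2\ell}\big/\big(N^{\ell-1}\ell!\big).
\]
For $\ell=1$, we get $C\rho^2/N$. The term coming from $L_\ell$ obeys the same bounds, because it is killed by $I-\Pi_N$ if $2\ell\le N$ and always has norm at most $C^\ell\rho^{2\ell}/\ell!^2$. Summing over $\ell$ gives $s_{N+1}(R_1)\le C\rho^4N^{-1}e^{C\rho^2/N}$. Therefore
\[
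s_{2N+1}(GR_1)\le C\rho^5N^{-2}e^{C\rho^2/N}.
\]
We also have $\|GR_1\|\le e^{C\rho}$. Separating the ranges $N\le\rho^2$ and $N>\rho^2$, we obtain
\begin{equation}\label{e-sing}
\sum_N\log\big(1+s_N(GR_1)\big)\le C\rho^{5/2}.
\end{equation}
In particular, $A$ is of trace class with locally bounded trace norm, so $D$ is entire.

The product in the statement is the Fredholm determinant of
\[
\begin{pmatrix}I-A&-\big((I-K_0)^{-1}a_j\big)_j\\(b_i)_i&(c_{ij})_{i,j}\end{pmatrix}
\]
on $L^2\oplus\C^n$. By \eqref{e-split}, this operator differs from the identity by three terms. The first is $-GR_1$. The second has range in $\C e^{-W}$ and norm at most $Me^{C\rho}\max(1,|E|)$. The third has rank at most $2n$ and norm at most $CM\rho^3$. The bound now follows from \eqref{e-SS} and \eqref{e-sing}.

Finally, $I-K=(I-K_0)(I-A)$ gives $\det_2(I-K)=\det_2(I-K_0)\,D\,e^{\operatorname{tr}R}$ for the regularized determinants. If $L=-V$, then $K$ and $K_0$ are both Volterra operators, so both regularized determinants equal $1$. The kernel of $R$ is continuous, so $\operatorname{tr}R=\int_0^zL(x,x)\,dx=z^3/6$. Thus $D=E$.
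\end{proof}

\subsection{Sources and outputs}

Call an entire function $a(y,z)$ a \textit{source} if $|a|\le\exp(C|y|^{5/2}+C\rho^3)$. Call it \textit{tame on $\Sigma_\pm$} if $\rho^3$ can be replaced by $\rho^{5/2}$ for $z\in\Sigma_\pm$. Writing $f_a\coloneqq(I-K)^{-1}a$, we define three meromorphic functions of $z$:
\[
h_0(a)\coloneqq\int_0^zf_a,\qquad h_\pm(a)\coloneqq\int_0^{\infty_\pm}\chi_\pm(y)\Big(a(y)+\int_0^zf_a(x)L(x,y)\,dx\Big)dy.
\]
We extend these maps $\M$-linearly. The next proposition says that the factor $\max(1,|E|)$ disappears from determinants that involve $h_+$.

\begin{prop}\label{p-minors}
If $a$ and $\tilde a$ are tame on $\Sigma_+$ and $i\in\{0,-\}$, then
\[
D\,h_+(a)\in\cO_+\qquad\text{and}\qquad D\,\big(h_+(a)h_i(\tilde a)-h_+(\tilde a)h_i(a)\big)\in\cO_+.
\]
The same holds with $+$ and $-$ exchanged.
\end{prop}

\begin{proof}
Both expressions have the form in Lemma~\ref{l-det}. By Lemma~\ref{l-paths}, we may take $M=e^{C\rho^3}$ everywhere and $M=e^{C\rho^{5/2}}$ on $\Sigma_+$. This gives the required bounds except on the part of $\Sigma_+$ where $|E|>1$.

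On the segment, the parenthesis in the definition of $h_+$ equals $f_a(y)-\int_0^yf_a(x)V(x,y)\,dx$. By \eqref{e-chi}, its integral against $\chi_+$ from $0$ to $z$ is $\int_0^zf_a(x)\int_z^{\infty_+}V(x,y)\chi_+(y)\,dy\,dx$. Hence
\[
h_+(a)=\int_z^{\infty_+}\chi_+(y)\Big(a(y)+\int_0^zf_a(x)U(x,y)\,dx\Big)dy.
\]
Since $e^{W(z)}=1/E$, Lemma~\ref{l-paths} lets us apply Lemma~\ref{l-det} on $\Sigma_+$ with $Eh_+$ in place of $h_+$, still with $M=e^{C\rho^{5/2}}$. Dividing by $|E|$ completes the proof.
\end{proof}

\section{Proof of the criterion}\label{s-proof}

Assume the hypotheses of Theorem~\ref{t-crit}. Let $\eta=e^{-2\pi i/3}$, and replace $V$ by $\eta V(\eta x,\eta y,\eta z)$ and $L$ likewise. This preserves admissibility and (i), and it only rescales the function in the theorem and its argument. We may therefore replace (ii) by
\begin{equation}\label{e-ii}
\int_0^{\infty_+}\chi_+(x,0)\,dx\ne0.
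\end{equation}

\subsection{Connection coefficients}

Let $\psi_\pm(x)\coloneqq\chi_\pm(z-x)$. Reflecting \eqref{e-chi} gives $\psi_\pm(y)=\int_{-\infty_\pm}^y\psi_\pm(x)V(x,y)\,dx$. For $i,j\in\{+,-\}$, define the entire function
\[
Q_{ij}(z)\coloneqq\int_{-\infty_j}^m\int_m^{\infty_i}\psi_j(x)V(x,y)\chi_i(y)\,dy\,dx.
\]
Its derivative in $m$ is $\psi_j(m)\chi_i(m)-\psi_j(m)\chi_i(m)=0$, so it does not depend on $m$. Reflection gives $Q_{+-}=Q_{-+}$. Set
\[
Q_+\coloneqq EQ_{++},\quad Q_-\coloneqq EQ_{--},\quad q_0\coloneqq(EQ_{+-})^2,\quad q_1\coloneqq E\,(Q_{++}Q_{--}-Q_{+-}^2),
\]
so that
\begin{equation}\label{e-jump}
Q_+Q_-=q_0+q_1E.
\end{equation}
Combined with the next proposition, this identity plays the role of the jump formula in exact WKB analysis \cite{Voros,DDP}.

We also define
\[
\lambda_j(y)\coloneqq\int_{-\infty_j}^z\psi_j(x)L(x,y)\,dx\qquad\text{and}\qquad\beta_j(y)\coloneqq\int_{-\infty_j}^0\psi_j(x)U(x,y)\,dx.
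\]
After substituting $x\mapsto z-x$, Lemma~\ref{l-paths} shows that $\lambda_j$ is tame on both sectors and that $E\beta_j$ is tame on $\Sigma_j$. The equation for $\psi_j$ gives
\begin{equation}\label{e-psi}
(I-K)\psi_j=\beta_j-\lambda_j,\qquad\text{and hence}\qquad h_i(\beta_j-\lambda_j)=Q_{ij}.
\end{equation}

\begin{prop}\label{p-Q}
We have $Q_\pm\in\cO_\pm$ and $EQ_{+-},q_0,q_1\in\cO_+\cap\cO_-$. None of these functions is identically zero.
\end{prop}

\begin{proof}
The bounds for $Q_\pm$ and $EQ_{+-}=EQ_{-+}$ follow from Lemma~\ref{l-paths} with $m=0$. For $q_1$, note that $Q_{ij}$ does not depend on $L$, so we may use the admissible pair $(V,-V)$. Then $\beta_j=0$ and $D=E$, and \eqref{e-psi} shows that $q_1$ is one of the determinants in Proposition~\ref{p-minors}, for either sector.

Fix $z$, and let $m\to\infty$ with $(m,z)$ in the set $\Omega_\zeta$ belonging to $\chi_i$ and $(z-m,z)$ in the one belonging to $\chi_j$. The integral for $Q_{ij}$ concentrates at distance $O(|m|^{-2})$ from $x=y=m$. By \eqref{e-bounds} and Lemma~\ref{l-chi}(a),
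\begin{equation}\label{e-laplace}
Q_{ij}=-(1+o(1))\,\frac{\chi_i(m)\chi_j(z-m)}{w(m)}.
\end{equation}
Taking $m$ on the positive imaginary axis shows that $Q_{+-}$ has no zeros.

Suppose that $q_1=0$. Then $Q_{++}$ has no zeros either. It has finite order, so it is the exponential of a polynomial.

Let $\zeta=e^{2\pi i/3}$, and let $z$ be large with $\arg z=\pi/6$. On the line $x=z/2+s\zeta$, $s\in\mathbb R$, we have $-\zeta w(x)=|x|^2$, so the whole line lies in $\Omega_\zeta$. With $m=z/2+s\zeta$, Equation~\eqref{e-laplace} gives
\[
\log Q_{++}=\lim_{s\to+\infty}\Big(2\log\chi_+(m)-\log(-w(m))-\int_{z-m}^m\kappa\Big).
\]
The error term in Lemma~\ref{l-chi}(a) has integral $O(|z|^{-2})$ over the line. Expand each $\kappa_n$ in partial fractions. Poles of order at least two contribute $o(1)$. The line separates $0$ from $z$, so the integrals of $1/x$ and $1/(x-z)$ tend to $\pm\pi i$ with opposite signs. The residues of $\kappa_n$ are polynomials in $z$ for $n\le3$. Those of $\kappa_4$ are $\gamma/z$ and $-\gamma/z$, since $\kappa_4=O(x^{-2})$.

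By Lemma~\ref{l-chi}(b), all remaining terms form a polynomial in $m$, $\log m$, and $z$, up to $o(1)$. The limit exists, so the terms involving $m$ cancel. Thus, on the ray $\arg z=\pi/6$,
\[
\log Q_{++}=(\text{a polynomial in }z)\pm\frac{2\pi i\gamma}z+O(|z|^{-2}),
\]
where both sides are continuous in $z$. Since $\gamma\ne0$, this is not a polynomial, a contradiction. So $q_1\ne0$. Finally, $Q_\pm\ne0$ by \eqref{e-jump} and Lemma~\ref{l-fields}.
\end{proof}

The next result is in the spirit of H\"older's theorem on the gamma function. The rescalings of $E$ in its proof are modeled on the exponential torus of differential Galois theory \cite{vdPS}.

\begin{prop}\label{p-holder}
The function $Q_+$ satisfies no nontrivial algebraic differential equation with coefficients in $\K(E)$.
\end{prop}

\begin{proof}
For $c\in\C^*$, Lemma~\ref{l-fields} gives an automorphism $\phi_c^\pm$ of $\K_\pm(E)$ that fixes $\K_\pm$ and sends $E$ to $cE$. It commutes with differentiation, because $E'/E\in\K$. By \eqref{e-jump}, the functions $Q_+$ and $Q_-$ generate the same differential field over $\K(E)$. Both $\phi_c^+$ and $\phi_c^-$ preserve this field. The composition $\tau_c\coloneqq\phi_c^-\circ\phi_{1/c}^+$ fixes $\K(E)$, and
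\[
\tau_c(Q_+)=\frac{q_0+cq_1E}{Q_-}=Q_+\,\frac{q_0+cq_1E}{q_0+q_1E}.
\]

Suppose that $F(Q_+,Q_+',\dots,Q_+^{(n)})=0$, where $F\ne0$ has coefficients in $\K(E)$ and has least possible total degree. Then the same equation holds for
\[
Y=\tau_{c_0}\cdots\tau_{c_n}(Q_+)=Q_+\prod_{i=0}^n\frac{q_0+c_iq_1E}{q_0+q_1E},
\]
for all $c_0,\dots,c_n\in\C^*$. Let $F_0,\dots,F_n$ be the partial derivatives of $F$. Differentiating in $c_i$ gives
\[
\sum_{k=0}^nF_k(Y,\dots,Y^{(n)})\,\Big(\frac Y{c_i+q_0/(q_1E)}\Big)^{(k)}=0\qquad(0\le i\le n).
\]
Choose the $c_i$ distinct. Since $q_0/(q_1E)$ is not constant, the $n+1$ functions in parentheses are linearly independent over $\C$, so their Wronskian is nonzero. Hence every $F_k$ vanishes at $Y$. Applying the inverse automorphism, every $F_k$ vanishes at $Q_+$. This contradicts the choice of $F$.
\end{proof}

\subsection{Returning to the generating function}

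It remains to show that our generating function is a nonconstant rational function of $Q_+$ over $\K(E)$. We do this by placing it in a $3\times3$ matrix.

Let $\mu_\pm\coloneqq\int_0^{\infty_\pm}\chi_\pm=\int_{-\infty_\pm}^z\psi_\pm$, which lies in $\cO_+\cap\cO_-$. Given $\mathbf c=(c_0,c_+,c_-)\in\M^3$, put $a=c_0+c_+\lambda_++c_-\lambda_-$ and define $\mathbf t=(t_0,t_+,t_-)$ by
\[
t_0\coloneqq h_0(a)+c_+\mu_++c_-\mu_-,\qquad t_\pm\coloneqq h_\pm(a).
\]
Let $T$ be the matrix over $\M$ with $\mathbf t=T\mathbf c$. Then $T_{00}=h_0(1)$ is the function in Theorem~\ref{t-crit}.

\begin{lem}\label{l-sym}
We have $T_{0+}=T_{+0}\ne0$ and $T_{0-}=T_{-0}$.
\end{lem}

\begin{proof}
By reflection invariance, $K$ is symmetric for the bilinear form $\int_0^zf(x)g(z-x)\,dx$. Hence
\[
h_0(\lambda_\pm)=\int_0^zf_1(x)\lambda_\pm(z-x)\,dx=\int_0^zf_1(x)\int_0^{\infty_\pm}L(x,y)\chi_\pm(y)\,dy\,dx=h_\pm(1)-\mu_\pm.
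\]
This proves both equalities. At $z=0$, the function $T_{+0}$ takes the nonzero value in \eqref{e-ii}.
\end{proof}

\begin{lem}\label{l-rational}
Let $\Delta\coloneqq q_1^{-1}\operatorname{diag}(0,Q_-,Q_+)$. There are $3\times3$ matrices $B_1$ and $B_2$ over $\K$ such that $T=B_2(B_1-\Delta B_2)^{-1}$.
\end{lem}

\begin{proof}
Given $\mathbf c$, let $s=t_+/Q_+$ and $\hat c=c_++sE$, and put
\[
\tilde a\coloneqq a-sE(\beta_+-\lambda_+)=c_0+\hat c\lambda_++c_-\lambda_--sE\beta_+.
\]
By \eqref{e-psi}, we have $h_+(\tilde a)=0$ and
\begin{equation}\label{e-t}
\begin{gathered}
t_0=h_0(\tilde a)+\hat c\mu_++c_-\mu_--sE\int_{-\infty_+}^0\psi_+,\\
t_+=sQ_+,\qquad t_-=h_-(\tilde a)+sEQ_{-+}.
\end{gathered}
\end{equation}
The explicit coefficients of $\hat c$, $c_-$, and $s$ in \eqref{e-t} lie in $\cO_+$.

Write $(a_1,a_2,a_3,a_4)=(1,\lambda_+,\lambda_-,-E\beta_+)$. These sources are tame on $\Sigma_+$. The equation $h_+(\tilde a)=0$ defines a hyperplane in the space $\M^4$ of vectors $(c_0,\hat c,c_-,s)$; it is a nontrivial equation because $Q_{++}\ne0$. The linear map $\mathbf c\mapsto(c_0,\hat c,c_-,s)$ is injective, so its image is this hyperplane.

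The hyperplane is spanned by the vectors $D\,(h_+(a_i)\mathbf e_j-h_+(a_j)\mathbf e_i)$, where the $\mathbf e_i$ are the standard basis vectors. By Proposition~\ref{p-minors}, these vectors have entries in $\cO_+$, and the corresponding values of $h_0(\tilde a)$ and $h_-(\tilde a)$ lie in $\cO_+$ too. By \eqref{e-t}, the space of all vectors $(c_0,\hat c,c_-,t_0,t_+,t_-)$ therefore has a basis with entries in $\K_+$.

Now \eqref{e-jump} gives
\[
\mathbf c+\Delta\mathbf t=\Big(c_0,\ \hat c+\frac{q_0}{q_1Q_+}\,t_+,\ c_-+\frac{Q_+}{q_1}\,t_-\Big).
\]
So the three-dimensional space $\{(\mathbf c+\Delta T\mathbf c,\,T\mathbf c):\mathbf c\in\M^3\}$ also has a basis over $\K_+$. Its definition is symmetric in $+$ and $-$, so it has a basis over $\K_-$ as well. Its reduced echelon basis is unique, and hence has entries in $\K$. Write that basis as the columns of $\binom{B_1}{B_2}$. Then $B_1=(I+\Delta T)N$ and $B_2=TN$ for an invertible matrix $N$, and $N=B_1-\Delta B_2$.
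\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-crit}]
By Lemma~\ref{l-fields} and Proposition~\ref{p-holder}, the functions $E$ and $Q_+$ are algebraically independent over $\K$. By Lemma~\ref{l-rational} and \eqref{e-jump}, the entries of $T$ lie in $\K(E,Q_+)$. Let $\theta$ be the derivation $Q_+\,\partial/\partial Q_+$ of this field over $\K(E)$. Then $\theta Q_-=-Q_-$, and Lemma~\ref{l-rational} gives $\theta T=T(\theta\Delta)T$. By Lemma~\ref{l-sym},
\[
q_1\,\theta T_{00}=Q_+T_{-0}^2-Q_-T_{+0}^2.
\]
If this were zero, then
\[
q_0+q_1E=Q_+Q_-=(Q_+T_{-0}/T_{+0})^2
\]
would be a square in $\K(E,Q_+)$. That is impossible, because it has degree one in $E$.

Hence $T_{00}$ is a nonconstant rational function of $Q_+$ over $\K(E)$, and $Q_+$ is algebraic over $\K(E,T_{00})$. If $T_{00}$ were differentially algebraic, then $Q_+$ would be differentially algebraic over $\K(E)$, contrary to Proposition~\ref{p-holder}.
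\end{proof}

\section{The pattern 1423}\label{s-1423}

\subsection{An expansion into exponentials}

Elizalde and Noy \cite[Equation (18)]{EN12} used the cluster method to show that $2-\omega_{1423}(z)=\sum_ns_nz^n/n!$, where $S(x)=\sum_ns_nx^n$ is the formal solution of
\[
S(x)=1+\frac x{1+x}\,S\Big(\frac x{1+x^2}\Big).
\]
Let $\varphi(u)\coloneqq u+1/u$, and write $u_j$ for the $j$th iterate of $u=u_0$. Iterating the equation as in \cite{BCG} gives
\[
S(-1/u)=\sum_{n\ge0}F_n(u),\qquad\text{where}\quad F_n(u)\coloneqq\prod_{j=0}^{n-1}\frac1{1-u_j}.
\]
We will use the relations
\begin{equation}\label{e-phi}
\Re\varphi(u)=(1+|u|^{-2})\Re u\qquad\text{and}\qquad|\varphi(u)|^2\ge|u|^2-2.
\end{equation}
Let $\Lambda$ be the set of $u$ such that $u_j=1$ for some $j\ge0$. It lies in the open right half-plane. The orbit $1,2,5/2,\dots$ never returns to $1$, so $j$ is determined by $u$, and $\Lambda$ is infinite. Put $g(z)\coloneqq2-\omega_{1423}(-z)$.

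\begin{lem}\label{l-exp}
There are nonzero constants $c_\lambda$, for $\lambda\in\Lambda$, with the following property. Each half-plane $\Re u\ge\epsilon>0$ contains finitely many points of $\Lambda$. If none lies on its boundary, then for every polynomial $p$,
\[
p\Big(\frac d{dz}\Big)g(z)=\sum_{\lambda\in\Lambda,\ \Re\lambda>\epsilon}p(\lambda)c_\lambda e^{\lambda z}+O(e^{\epsilon z})\qquad(z\to+\infty).
\]
\end{lem}

\begin{proof}
Let $g_n(z)$ be the sum of the residues of $e^{uz}F_n(u)/u$ at its finite poles. If $n\ge1$ and $|u|\ge3\sqrt n$, then \eqref{e-phi} gives $|1-u_j|\ge\sqrt n$ for $j<n$. So $|g_n(z)|\le n^{-n/2}e^{3\sqrt n|z|}$, and $\sum_ng_n$ converges locally uniformly. Comparing Taylor coefficients shows that the sum is $g$.

Suppose that $\Re u\ge\epsilon$ and $|u_j|\le3$. By \eqref{e-phi}, we have $|u_{j-l}|^2\le9+2l$, and so
\[
3\ge\Re u_j\ge\epsilon\prod_{l=1}^j\Big(1+\frac1{9+2l}\Big).
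\]
This bounds $j$ in terms of $\epsilon$. Thus there is an $N>\deg p$ such that $|1-u_j|>2$ whenever $j\ge N$ and $\Re u\ge\epsilon$. The finiteness claim follows. Moreover, $|F_n|\le2^{N-n}|F_N|$ on this half-plane for $n\ge N$, so $F\coloneqq\sum_nF_n$ is meromorphic for $\Re u>0$, with poles only in $\Lambda$.

Following \cite{BCG}, we check that each $\lambda\in\Lambda$ is a pole. If its $j$th iterate is $1$, then near $\lambda$,
\[
F(u)=\sum_{n\le j}F_n(u)+\frac{F_j(u)\,F(u_{j+1})}{1-u_j}.
\]
The sum is holomorphic, $F_j(\lambda)\ne0$, and $F(2)=1-1+\frac23-\frac{20}{57}+\cdots>0$ by the alternating series test. The pole is simple, since the earlier iterates of $\lambda$ avoid the critical points $\pm1$ of $\varphi$. Let $c_\lambda\ne0$ be the residue of $F(u)/u$ at $\lambda$.

For $n\ge N$ and $z>0$, the function $p(d/dz)g_n$ is the sum of the residues of $p(u)e^{uz}F_n(u)/u$ to the right of the line $\Re u=\epsilon$, plus an integral over that line. Since $F_N(u)=O(|u|^{-N})$, the integral is $O(2^{-n}e^{\epsilon z})$. For each $n<N$, the finitely many residues to the left of the line are $O(e^{\epsilon z})$. Summing over $n$ proves the lemma.
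\end{proof}

\subsection{Independence of the exponents}

Ostrowski \cite{Ostrowski} showed that rationally independent exponents prevent a Dirichlet series from being differentially algebraic. His theorem concerns real exponents tending to infinity, so we give a direct argument for our setting.

\begin{proof}[Proof of Theorem~\ref{t-main} for $1423$]
The elements of $\Lambda$ are algebraic numbers. Since $\varphi$ has degree two, the logarithmic height satisfies $\operatorname{ht}(\varphi(u))\ge2\operatorname{ht}(u)-C$, so $\Lambda$ has bounded height. By Northcott's theorem, a number field has only finitely many elements of bounded height; see \cite[Chapter 3]{Silverman} for both facts. Hence $\Lambda$ lies in no number field, and its span over $\mathbb Q$ has infinite dimension.

Given $n$, choose $\lambda_1,\dots,\lambda_n\in\Lambda$ linearly independent over $\mathbb Q$. Apply Lemma~\ref{l-exp} with $\epsilon<\min_j\Re\lambda_j$. By interpolation, there are polynomials $p_j$ such that
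\[
G_j\coloneqq p_j(d/dz)g=e^{\lambda_jz}(1+o(1))\qquad(z\to+\infty).
\]
Suppose that a nontrivial linear combination of monomials $z^kG_1^{m_1}\cdots G_n^{m_n}$ vanishes. Keep the terms for which $(\Re\sum_jm_j\lambda_j,\,k)$ is lexicographically largest, and divide by their common order of growth. We obtain a nontrivial finite sum $\sum_la_le^{it_lz}$ that tends to $0$. The real numbers $t_l$ are distinct by linear independence, so this sum has mean square $\sum_l|a_l|^2>0$, a contradiction.

Thus $G_1,\dots,G_n$ are algebraically independent over $\C(z)$. They lie in $\C(z,g,g',\dots)$ and $n$ is arbitrary, so this field has infinite transcendence degree. Therefore $g$, and with it $P_{1423}$, is differentially transcendental.
\end{proof}

\section{Future directions of research}\label{s-future}

The conjecture of Beaton, Conway, and Guttmann also covers patterns of length five, which we have not treated. For several of these, the weight $x(z-x)$ is replaced by $x^a(z-x)^b$, or the leading part of the integral equation has higher order.

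\begin{problem}
Determine the patterns $\sigma$ of length five for which $P_\sigma$ is differentially algebraic.
\end{problem}

Elizalde's survey \cite{Survey} raises the question of whether $\omega_\sigma$ is always entire. Equation~\eqref{e-omega} and Lemma~\ref{l-det} show that $\omega_{2413}$ is meromorphic on $\C$, with its poles among the zeros of $D$. Our argument does not decide which of these zeros are cancelled.

\begin{problem}
Does $\omega_{2413}$ have infinitely many poles?
\end{problem}

\end{document}
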